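\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Min-Max Construction for the Higher Conformal Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply min-max methods to the Ginzburg-Landau energies of maps $M^m\to\R^n$, using odd families with $kn$ parameters. As $n\to\infty$, twice the limiting min-max energy converges at a universal rate to the supremum of the $k$-th normalized weighted Laplace eigenvalue of $M$. When $m\leq 5$, the two agree for all large $n$. On surfaces this gives a min-max characterization of every conformal eigenvalue $\Lambda_k(M,[g])$, a problem left open for $k\geq3$ by Karpukhin, Petrides and Stern. The same construction shows that every closed manifold of dimension at least three admits stationary harmonic maps to $S^3$ of arbitrarily large energy.
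\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M^m,g)$ be a closed, connected Riemannian manifold of dimension $m\geq2$. For a smooth density $\rho>0$, let $0=\lambda_0(\rho)<\lambda_1(\rho)\leq\cdots$ be the eigenvalues of $-\Delta f=\lambda\rho f$, and set
\begin{equation}\label{vk}
\V_k=\V_k(M,g):=\sup_{\rho}\ \lambda_k(\rho)\int_M\rho .
\end{equation}
When $m=2$, the $\lambda_k(\rho)$ are the Laplace eigenvalues of the metric $\rho g$, and $\V_k$ is the $k$-th \emph{conformal eigenvalue} $\Lambda_k(M,[g])$. In every dimension,
\begin{equation}\label{growth}
c\,k^{2/m}\leq \V_k\leq C\,k^{2/m}
\end{equation}
for positive constants depending on $(M,g)$. The lower bound follows from Weyl's law, and the upper bound is proved in \cite{Kor} and \cite{GNY}.

We compare these numbers with critical values of the Ginzburg-Landau functionals
\begin{equation}\label{gl}
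E_\epsilon(u):=\int_M e_\epsilon(u)=\int_M\frac12|du|^2+\frac{1}{\epsilon^2}W(u),\qquad u\in H^1(M,\R^n).
\end{equation}
Here $W(z)=\omega(|z|^2)$, where $\omega$ is smooth, $\omega(s)=\frac14(1-s)^2$ for $s\leq2$, $\omega'(s)>0$ for $s>1$, and $\omega'$ is constant for large $s$.

For $n=2$, Stern \cite{St} produced critical points of $E_\epsilon$ by a min-max over families parametrized by the unit disk and equal to the constant map $y$ at each boundary point $y$. Degree theory forces each such family to contain a map of mean zero, and the Poincar\'e inequality then bounds its energy from below. The resulting critical values grow like $|\log\epsilon|$.

The step involving the Poincar\'e inequality is an eigenvalue estimate, related to the balancing arguments of Hersch \cite{H} and Li-Yau \cite{LY1}. Karpukhin and Stern \cite{KS1} showed that on a surface it becomes sharp when the target dimension is large: twice the limiting min-max energy equals $\Lambda_1(M,[g])$. They obtained a similar characterization of $\Lambda_2(M,[g])$, using families modeled on Nadirashvili's folding construction \cite{N}. In \cite{KS2} they extended the result for the first eigenvalue to dimensions $3\leq m\leq5$.

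These characterizations provide sphere-valued test maps whose energy is at most the optimal eigenvalue. Such maps are used in the stability theory of \cite{KNPS}, and in the proof by Karpukhin, Petrides and Stern \cite{KPS} that $\lambda_1$-maximizing metrics exist on every closed surface. The introduction of \cite{KPS} records as an open problem both the min-max characterization of $\Lambda_k(M,[g])$ for $k\geq3$ and the existence of the corresponding test maps.

In this paper we solve this problem for every $k$. Regard $S^{n-1}\subset\R^n$ as a subsphere of $S^{kn}\subset\R^{kn+1}$, and define
\begin{equation}\label{gamma}
\Gamma_{n,k}:=\left\{F\in C^0(S^{kn},H^1(M,\R^n))\ \middle|\ \begin{array}{l}F(-y)=-F(y)\text{ for all }y,\\ F(y)\equiv y\text{ for }y\in S^{n-1}\end{array}\right\}.
\end{equation}
An element of $\Gamma_{n,1}$ is determined by its restriction to a hemisphere, so for $k=1$ these are the families of \cite{St} and \cite{KS1}. Set
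\begin{equation}\label{cdef}
c_\epsilon:=\inf_{F\in\Gamma_{n,k}}\max_{y\in S^{kn}}E_\epsilon(F(y)),\qquad \E_{n,k}:=\sup_{\epsilon>0}c_\epsilon=\lim_{\epsilon\to0}c_\epsilon .
\end{equation}
Our first result holds in all dimensions, with a constant that does not depend on the manifold.

\begin{thm}\label{thm1}
For all $k\geq1$ and $n\geq2$ we have $\V_k\leq2\E_{n,k}$. If $n>25(k+1)$, then
\[
\V_k\leq 2\E_{n,k}\leq\frac{n}{n-25(k+1)}\,\V_k .
\]
\end{thm}

In low dimensions the limit as $n\to\infty$ is reached at a finite stage.

\begin{thm}\label{thm2}
If $2\leq m\leq5$, then for every $k\geq1$ there is $n_0=n_0(M,g,k)$ such that $2\E_{n,k}=\V_k$ for all $n\geq n_0$. In particular, on every closed surface, orientable or not,
\[
\Lambda_k(M,[g])=2\E_{n,k}\qquad\text{for all }n\geq n_0 .
\]
\end{thm}

From this we obtain the test maps asked for in \cite{KPS}.

\begin{thm}\label{thm3}
Let $2\leq m\leq 5$ and $n\geq n_0(M,g,k)$. Given any $\beta_1,\dots,\beta_k\in H^1(M)^*$, there is a map $u\in H^1(M,S^{n-1})$ such that
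\[
\beta_1(u)=\dots=\beta_k(u)=0\in\R^n\qquad\text{and}\qquad\int_M|du|^2\leq\V_k .
\]
\end{thm}

In Section \ref{sec7} we deduce that, on a surface, every admissible measure maximizing the $k$-th eigenvalue is the energy density of a smooth harmonic map. We also deduce that the $k$-th normalized Steklov eigenvalue of a subdomain is strictly less than $\Lambda_k(M,[g])$.

The construction gives information for a fixed target as well. It was shown in \cite{KS2} that every closed manifold of dimension at least three admits a nonconstant stationary harmonic map to each sphere of dimension at least three. Letting $k$ vary produces infinitely many.

\begin{thm}\label{thm4}
Let $m\geq3$ and $n\geq4$. For every $k\geq1$ there is a stationary harmonic map $\Phi_k:M\to S^{n-1}$ of Morse index at most $kn$ with
\[
\frac12\int_M|d\Phi_k|^2=\E_{n,k},\qquad c\,k^{2/m}\leq\E_{n,k}\leq C\,k^{2/m},
\]
where $c,C>0$ depend only on $(M,g)$ and $n$. The map $\Phi_k$ is smooth if $m\leq\min\{n-1,5\}$.
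\end{thm}

\begin{remark}
The existence of maximizers for (\ref{vk}), up to bubbling when $m=2$, is already known; see \cite{P} and \cite{KNPP2} for surfaces and \cite{V} for higher dimensions. Those results do not give a min-max characterization, and we do not use them directly. For $m\geq6$ we prove only the convergence in Theorem \ref{thm1}, not equality at a finite $n$.
\end{remark}

The main difficulty is to bound $\E_{n,k}$ from above, uniformly in $n$. In \cite{St} and \cite{KS1}, upper bounds come from explicit families of model maps. We construct no efficient family, and instead read the bound off the Morse index. A critical point $u$ solves a Schr\"odinger equation $\Delta u+Vu=0$ with $2E_\epsilon(u)\leq\int V$. If $-\Delta-\theta V$ has $k+1$ negative eigenvalues for some $\theta<1$, then the second variation at $u$ has $(k+1)n-O(\frac{k}{1-\theta})$ negative directions. For large $n$ this exceeds the number $kn$ of parameters.

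Several ingredients come from earlier work. Odd families were used for the Allen-Cahn equation by Gaspar and Guaraco \cite{GG}. Testing the second variation with projections of constant vectors is classical (see \cite{SU}), and was applied to eigenvalue problems in \cite{K}, \cite{KS1} and \cite{KS2}. An error of order $1/n$ for rank-$n$ local optima is also familiar from semidefinite programming \cite{MMMO}. Finally, to pass from Theorem \ref{thm1} to Theorem \ref{thm2} we follow the stabilization strategy of \cite{KS1} and \cite{KS2}.

\section{The Min-Max Procedure}

Fix $n\geq2$ and $k\geq1$. For $V\in L^1(M)$ and a scalar or vector-valued function $f$, write
\[
q_V(f):=\int_M|df|^2-V|f|^2 .
\]

By our assumptions, $D^2W$ is bounded and $W(z)\geq c|z|^2-C$. So $E_\epsilon$ is an even $C^1$ functional on $H^1(M,\R^n)$ with bounded sublevel sets. Its critical points solve $\Delta u=\epsilon^{-2}DW(u)$, and are smooth by elliptic regularity. Since $\langle DW(z),z\rangle>0$ for $|z|>1$, the maximum principle applied to $|u|^2$ gives $|u|\leq1$. Thus
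\begin{equation}\label{el}
\Delta u+Vu=0,\qquad V:=\frac{1-|u|^2}{\epsilon^2}\geq0 .
\end{equation}
We call $V$ the \emph{potential} of $u$. Pairing (\ref{el}) with $u$ gives $\int|du|^2=\int V|u|^2$, and hence
\begin{equation}\label{energy}
2E_\epsilon(u)=\int_MV-\frac{\epsilon^2}{2}V^2\leq\int_MV .
\end{equation}
The second variation at $u$ is
\begin{equation}\label{second}
Q_u(\psi):=\int_M|d\psi|^2+\epsilon^{-2}D^2W(u)(\psi,\psi)=q_V(\psi)+\frac{2}{\epsilon^2}\int_M\langle u,\psi\rangle^2 .
\end{equation}
We denote by $\ind(u)$ the largest dimension of a subspace on which $Q_u$ is negative definite.

We first locate $c_\epsilon$ between the two trivial critical values. By the Borsuk-Ulam theorem, each $F\in\Gamma_{n,k}$ contains a map $u$ of mean zero. As in \cite{St}, the Poincar\'e inequality gives
\[
2E_\epsilon(u)\geq\vol(M)\min_{z\in\R^n}\left(\lambda_1(M,g)|z|^2+2\epsilon^{-2}W(z)\right)>0 .
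\]
In the other direction, choose a linear injection $L:\R^{kn+1}\to C^\infty(M,\R^n)$ extending the inclusion of the constants $\R^n$. Then $F(y):=L(y)/\|L(y)\|_\infty$ belongs to $\Gamma_{n,k}$. Each $F(y)$ is nonzero and bounded by $1$, so by compactness
\[
\max_y\int_MW(F(y))<\tfrac14\vol(M).
\]
The Dirichlet energy of this family does not depend on $\epsilon$. Hence there is $\epsilon_0=\epsilon_0(M,g,n,k)$ such that
\begin{equation}\label{between}
0<c_\epsilon<\frac{\vol(M)}{4\epsilon^2}=E_\epsilon(0)\qquad\text{for }\epsilon<\epsilon_0 .
\end{equation}

The next statement is an instance of the usual index estimates for min-max critical points (cf.\ \cite{LS}). We include a proof.

\begin{prop}\label{existence}
For every $\epsilon<\epsilon_0$ there is a critical point $u_\epsilon$ of $E_\epsilon$ with
\[
E_\epsilon(u_\epsilon)=c_\epsilon\qquad\text{and}\qquad\ind(u_\epsilon)\leq kn .
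\]
\end{prop}

\begin{proof}
Let $X_j$ be the space of maps whose components lie in the span of the first $j$ Laplace eigenfunctions, starting with the constants. Define $c^j\geq c_\epsilon$ as in (\ref{cdef}), using only families with values in $X_j$. The orthogonal projections onto $X_j$ fix the constants and converge to the identity uniformly on compact subsets of $H^1$. Therefore $c^j\to c_\epsilon$.

Fix $j$ large and write $c=c^j$. By (\ref{between}), for all small $\delta>0$ we have $0<c-3\delta$ and $c+3\delta<E_\epsilon(0)$. We claim that $\varphi:=E_\epsilon|_{X_j}$ has a critical point of index at most $kn$ with value in $[c-3\delta,c+3\delta]$.

Suppose not. View $\varphi$ as a function on the manifold $Y=(X_j\setminus\{0\})/\pm$, in which $\{\varphi\leq c+3\delta\}$ is compact. Choose a Morse function $\tilde\varphi$ on $Y$ with $|\tilde\varphi-\varphi|<\delta/2$, so close to $\varphi$ in $C^2$ on this compact set that its critical points in $\varphi^{-1}[c-3\delta,c+3\delta]$ all have index greater than $kn$. Pick regular values $a\in(c-2\delta,c-\delta)$ and $b\in(c+\delta,c+2\delta)$ of $\tilde\varphi$. Up to homotopy, $\{\tilde\varphi\leq b\}$ is obtained from $\{\tilde\varphi\leq a\}$ by attaching cells of dimension greater than $kn$.

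A family in $X_j$ with maximal energy below $c+\delta/2$ descends to a map of pairs
\[
(\mathbb{RP}^{kn},\mathbb{RP}^{n-1})\to(\{\tilde\varphi\leq b\},\{\tilde\varphi\leq a\}).
\]
This map is homotopic, relative to $\mathbb{RP}^{n-1}$, to a map into $\{\tilde\varphi\leq a\}$. Lifting the homotopy to the double covers gives a family in $\Gamma_{n,k}$ with values in $X_j$ and maximal energy at most $a+\delta/2<c$. This contradiction proves the claim.

We thus have critical points $u_j$ of $E_\epsilon|_{X_j}$, of index at most $kn$, with $E_\epsilon(u_j)\to c_\epsilon$. A subsequence converges to some $u$ weakly in $H^1$, strongly in $L^2$ and almost everywhere. Testing against elements of $\bigcup_lX_l$ shows that $u$ is a critical point of $E_\epsilon$. Moreover
\[
\int|du_j|^2=-\epsilon^{-2}\int\langle DW(u_j),u_j\rangle\to-\epsilon^{-2}\int\langle DW(u),u\rangle=\int|du|^2 ,
\]
so $E_\epsilon(u)=c_\epsilon$. If $\ind(u)>kn$, then $Q_u$ is negative definite on a $(kn+1)$-dimensional subspace of some $X_l$. By dominated convergence, so is the Hessian of $E_\epsilon|_{X_j}$ at $u_j$ for large $j$, which is impossible.
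\end{proof}

\section{Lower Bounds on the Energies}

For bounded $V\geq0$, let $N(V)$ be the number of negative eigenvalues of $-\Delta-V$. Equivalently, $N(V)$ is the largest dimension of a space of functions on which $q_V$ is negative definite. We claim that
\begin{equation}\label{vk2}
\V_k=\sup\left\{\int_MV\ \middle|\ V\in C^\infty(M),\ V\geq0,\ N(V)\leq k\right\}.
\end{equation}
For $\rho>0$, the condition $N(\lambda\rho)\leq k$ is equivalent to $\lambda\leq\lambda_k(\rho)$. So it only remains to handle potentials $V\not\equiv0$ which vanish somewhere. For these there is a constant $C$ with $\int f^2\leq C\int(|df|^2+Vf^2)$. On a subspace of codimension at most $k$ where $q_V\geq0$, we then have
\[
\int(V+\delta)f^2\leq(1+2C\delta)\int|df|^2 .
\]
Hence $\lambda_k(V+\delta)\geq(1+2C\delta)^{-1}$, and (\ref{vk2}) follows as $\delta\to0$.

Now take $V$ as in (\ref{vk2}), and let $\phi_1,\dots,\phi_k$ be the first $k$ eigenfunctions of $-\Delta-V$. Given $F\in\Gamma_{n,k}$, the map
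\[
S^{kn}\ni y\mapsto\left(\int_M\phi_1F(y),\dots,\int_M\phi_kF(y)\right)\in\R^{kn}
\]
is continuous and odd. By the Borsuk-Ulam theorem it vanishes at some $y$. For $u=F(y)$ we then have $\int|du|^2\geq\int V|u|^2$. Writing $t=(1-|u|^2)_+$, we have $|u|^2\geq1-t$ and $W(u)\geq t^2/4$. Therefore
\[
2E_\epsilon(u)\geq\int_MV-Vt+\frac{t^2}{2\epsilon^2}\geq\int_MV-\frac{\epsilon^2}{2}V^2 .
\]
Taking the infimum over $F$, letting $\epsilon\to0$, and then taking the supremum over $V$, we obtain the following.

\begin{prop}\label{lower}
For all $n\geq2$ and $k\geq1$, we have $2\E_{n,k}\geq\V_k$.
\end{prop}

\section{Upper Bounds on the Energies}

By (\ref{energy}) and (\ref{vk2}), it is enough to bound $N(\theta V)$, where $V$ is the potential of $u_\epsilon$ and $\theta$ is close to $1$. The last term of (\ref{second}) is large unless the variation is nearly orthogonal to $u$. So for $v\in C^\infty(M,\R^n)$ we consider
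\[
v^\top:=v-\langle u,v\rangle u ,
\]
together with the one-forms $\xi:=\langle u,dv\rangle$ and $\eta:=\langle du,v\rangle$.

\begin{lem}\label{identity}
Let $V\in L^1(M)$, and let $u\in H^1\cap L^\infty(M,\R^n)$ be a weak solution of $\Delta u+Vu=0$. Then for every smooth function $f$,
\begin{equation}\label{fu}
\int_M|d(fu)|^2=\int_M|u|^2|df|^2+V|u|^2f^2,
\end{equation}
and for every $v\in C^\infty(M,\R^n)$,
\begin{equation}\label{qv}
q_V(v^\top)=q_V(v)+\int_M|u|^2|\xi+\eta|^2-2|\xi|^2+2|\eta|^2 .
\end{equation}
\end{lem}

\begin{proof}
Testing the equation with $f^2u$ gives
\begin{equation}\label{test}
\int_Mf^2|du|^2+2f\,df\cdot\langle u,du\rangle=\int_MV|u|^2f^2 ,
\end{equation}
which is (\ref{fu}). The same computation applies to $f\in H^1\cap L^\infty$.

Put $a=\langle u,v\rangle$, so that $da=\xi+\eta$. By (\ref{fu}),
\[
q_V(au)=\int|u|^2|\xi+\eta|^2 .
\]
Testing the equation with $av$ gives $\int da\cdot\eta+a\langle du,dv\rangle=\int Va^2$. Hence the bilinear form associated with $q_V$ satisfies
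\[
q_V(v,au)=\int_Mda\cdot\xi+a\langle dv,du\rangle-Va^2=\int_Mda\cdot(\xi-\eta)=\int_M|\xi|^2-|\eta|^2 .
\]
Expanding $q_V(v-au)$ yields (\ref{qv}).
\end{proof}

For the rest of this section, $u$ is a critical point of $E_\epsilon$ with potential $V$. Since $\langle u,v^\top\rangle=\epsilon^2V\langle u,v\rangle$, formulas (\ref{second}) and (\ref{qv}) give
\begin{equation}\label{Qv}
Q_u(v^\top)=q_V(v)+\int_M|u|^2|\xi+\eta|^2-2|\xi|^2+2|\eta|^2+2\epsilon^2V^2\langle u,v\rangle^2 .
\end{equation}
Using $|u|\leq1$ and $|\xi+\eta|^2\leq2|\xi|^2+2|\eta|^2$, we deduce that
\begin{equation}\label{R}
Q_u(v^\top)\leq q_V(v)+R(v),\qquad R(v):=\int_M4|\langle du,v\rangle|^2+2\epsilon^2V^2\langle u,v\rangle^2 .
\end{equation}
The form $R$ is nonnegative, and we will see that its trace is bounded independently of $n$. For this, note that (\ref{test}) and Young's inequality give, for $0<\delta<1$,
\begin{equation}\label{young}
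(1-\delta)\int_Mf^2|du|^2\leq\int_MV|u|^2f^2+\frac1\delta\int_M|df|^2 .
\end{equation}

\begin{prop}\label{key}
Suppose that $n>25(k+1)$ and $\ind(u)\leq kn$. Then
\[
N(\theta V)\leq k,\qquad\text{where }\ \theta:=1-\frac{25(k+1)}{n}.
\]
\end{prop}

\begin{proof}
Otherwise there is a $(k+1)$-dimensional space $S\subset C^\infty(M)$ with $\int|df|^2<\theta\int Vf^2$ for all nonzero $f\in S$. Then $\|v\|^2:=\int V|v|^2$ is a Euclidean norm on $S\otimes\R^n$, and
\begin{equation}\label{neg}
q_V(v)<-(1-\theta)\|v\|^2\qquad\text{for }0\neq v\in S\otimes\R^n .
\end{equation}

Let $e_1,\dots,e_n$ be an orthonormal basis of $\R^n$, and let $f\in S$ satisfy $\int Vf^2=1$. Taking $\delta=\frac12$ in (\ref{young}) gives $\int f^2|du|^2\leq6$. Also $\epsilon^2V|u|^2=(1-|u|^2)|u|^2\leq\frac14$. Therefore
\[
\sum_{a=1}^nR(fe_a)=\int_M4f^2|du|^2+2\epsilon^2V^2|u|^2f^2\leq24+\frac12<25 .
\]
Summing over an orthonormal basis of $S$, we find that the trace of $R$ on $S\otimes\R^n$ is less than $25(k+1)=(1-\theta)n$. Since $R\geq0$, fewer than $n$ of its eigenvalues exceed $1-\theta$.

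Consequently $R(v)\leq(1-\theta)\|v\|^2$ on a subspace $Z\subset S\otimes\R^n$ of dimension greater than $(k+1)n-n=kn$. By (\ref{R}) and (\ref{neg}), $Q_u(v^\top)<0$ for all nonzero $v\in Z$. In particular $v\mapsto v^\top$ is injective on $Z$, and $\ind(u)>kn$. This is a contradiction.
\end{proof}

Applying this to the critical points of Proposition \ref{existence}, and using (\ref{energy}) and (\ref{vk2}), we get
\[
2c_\epsilon\leq\int_MV\leq\theta^{-1}\V_k\qquad\text{for }\epsilon<\epsilon_0 .
\]
Together with Proposition \ref{lower}, this proves Theorem \ref{thm1}.

\medskip

For Theorem \ref{thm4} we need a cruder estimate which holds for all $n\geq4$. Take $v=fe_a$ in (\ref{Qv}), so that $\xi=u_adf$ and $\eta=f\,du_a$. Summing over $a$ gives
\begin{multline*}
\sum_aQ_u((fe_a)^\top)=n\,q_V(f)\\
+\int_M|u|^2|d(fu)|^2-2|u|^2|df|^2+2f^2|du|^2+2\epsilon^2V^2|u|^2f^2 .
\end{multline*}
We estimate the first integrand by $|d(fu)|^2$ and use (\ref{fu}). We estimate the third by (\ref{young}) with $\delta=\frac15$. With $s=|u|^2\in[0,1]$, the result is
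\begin{align*}
\sum_aQ_u((fe_a)^\top)&\leq\left(n+\tfrac{25}{2}\right)\int_M|df|^2-\int_M\left(n-\tfrac{11}{2}s+2s^2\right)Vf^2\\
&\leq\left(n+\tfrac{25}{2}\right)\int_M|df|^2-\left(n-\tfrac72\right)\int_MVf^2 .
\end{align*}
For $n\geq4$, the right-hand side is at most $(n+\frac{25}{2})\,q_{V/33}(f)$.

The form $Q_u$ is nonnegative on a subspace $Y$ of codimension $\ind(u)$. The smooth functions $f$ with $(fe_a)^\top\in Y$ for every $a$ form a subspace of codimension at most $n\cdot\ind(u)$, and $q_{V/33}\geq0$ on this subspace. We have shown:

\begin{prop}\label{crude}
If $n\geq4$ and $\ind(u)\leq kn$, then $N(V/33)\leq kn^2$. In particular, $2\E_{n,k}\leq33\,\V_{kn^2}$ for all $n\geq4$.
\end{prop}

\section{The Limiting Harmonic Maps when $m\geq3$}\label{sec5}

In this section we prove Theorem \ref{thm4}. The Morse index $\ind(\Phi)$ of a weakly harmonic map $\Phi:M\to S^{n-1}$ is the index of the form $q_{|d\Phi|^2}$ on the fields $\psi\in H^1\cap L^\infty(M,\R^n)$ with $\langle\psi,\Phi\rangle=0$.

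Let $m\geq3$ and $n\geq4$. The two-sided bound on $\E_{n,k}$ follows from Propositions \ref{lower} and \ref{crude} and (\ref{growth}). Choose $\epsilon_j\to0$, and let $u_j=u_{\epsilon_j}$ be the critical points of Proposition \ref{existence}, with potentials $V_j$. Their energies are bounded, so the following standard result applies.

\begin{thm}[\cite{CS}, \cite{LW1}]\label{cs}
After passing to a subsequence, $u_j$ converges weakly in $H^1$ to a weakly harmonic map $\Phi:M\to S^{n-1}$, and
\[
e_{\epsilon_j}(u_j)\,dv_g\to\tfrac12|d\Phi|^2dv_g+\nu
\]
as measures. Here $\nu\geq0$ satisfies $\nu(B_r(x))\leq Cr^{m-2}$, and is supported on a closed set $\Sigma$ with $\mathcal{H}^{m-2}(\Sigma)<\infty$.
\end{thm}

We show that $\nu=0$ by a capacity argument (cf.\ \cite{KS2}). By (\ref{el}), we have $\frac12\Delta|u_j|^2=|du_j|^2-V_j|u_j|^2$. Since $|u_j|^2\to1$ in $L^2$ and $V_j=V_j|u_j|^2+\epsilon_j^2V_j^2$, it follows that
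\begin{equation}\label{Vj}
\int_M\phi V_j=\int_M\phi\left(2e_{\epsilon_j}(u_j)+\tfrac12\epsilon_j^2V_j^2\right)+o(1)\qquad\text{for }\phi\in C^\infty(M).
\end{equation}

Suppose $\nu\neq0$. As $\nu$ has no atoms, there are $kn^2+1$ disjoint compact sets $\Sigma_i\subset\Sigma$ with $\nu(\Sigma_i)>0$. Sets of finite $\mathcal{H}^{m-2}$ measure have zero capacity \cite{EG}. So there are smooth functions $f_i$ with disjoint supports such that $f_i\geq1$ on $\Sigma_i$ and $33\int|df_i|^2<2\nu(\Sigma_i)$. By (\ref{Vj}), $q_{V_j/33}(f_i)<0$ for every $i$ once $j$ is large. This contradicts Proposition \ref{crude}.

Hence $\nu=0$, and $\frac12\int|d\Phi|^2=\E_{n,k}$. By lower semicontinuity of the Dirichlet energy and (\ref{Vj}),
\begin{equation}\label{strong}
u_j\to\Phi\text{ in }H^1,\qquad\int_M\epsilon_j^2V_j^2\to0,\qquad V_j\,dv_g\to|d\Phi|^2dv_g .
\end{equation}
The divergence-free tensors $e_{\epsilon_j}(u_j)g-du_j^*du_j$ therefore converge in $L^1$ to $\frac12|d\Phi|^2g-d\Phi^*d\Phi$, so $\Phi$ is stationary.

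Next, pass to the limit in (\ref{Qv}) using (\ref{strong}), and apply (\ref{qv}) to $\Phi$. For smooth $v$, this gives
\[
Q_{u_j}(v-\langle u_j,v\rangle u_j)\to q_{|d\Phi|^2}(v-\langle\Phi,v\rangle\Phi).
\]
Every bounded $H^1$ field tangent to the sphere along $\Phi$ is a limit, in $H^1$ and boundedly almost everywhere, of fields $v-\langle\Phi,v\rangle\Phi$ with $v$ smooth. It follows that $\ind(\Phi)\leq kn$.

Finally, every point $x\in M$ has a neighborhood on which $\Phi$ is stable. Indeed, points have zero capacity, so a destabilizing field can be cut off to vanish near $x$. If every ball about $x$ were unstable, we would obtain infinitely many destabilizing fields with disjoint supports. By Lin and Wang \cite{LW3} (see also \cite{KS2}), a stable stationary harmonic map into $S^d$, $d\geq3$, is smooth when its domain has dimension at most $\min\{d,5\}$. This completes the proof of Theorem \ref{thm4}.

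\section{Stabilization when $m\leq5$}

To prove Theorem \ref{thm2}, we show that the limiting harmonic maps lie in subspheres whose dimension does not grow with $n$. For a smooth harmonic map $\Phi$ into $S^{n-1}$, set
\[
r(\Phi):=\dim\ker(\Delta+|d\Phi|^2).
\]
The components of $\Phi$ belong to this kernel, so its image lies in a subspace $P\subset\R^n$ of dimension at most $r(\Phi)$. Every map into $P^\perp$ is a tangent field along $\Phi$, and therefore
\begin{equation}\label{normal}
\ind(\Phi)\geq(n-r(\Phi))\,N(|d\Phi|^2).
\end{equation}

We begin with surfaces, where the limit may include bubbles.

\begin{thm}[\cite{LW2}; \cite{KS1}, Section 2]\label{bubble}
Let $m=2$ and $n\geq3$. Let $u_j$ be critical points of $E_{\epsilon_j}$, $\epsilon_j\to0$, with bounded energies and $\ind(u_j)\leq d$. After passing to a subsequence, there are smooth harmonic maps $\Phi_0:M\to S^{n-1}$ and $\Phi_1,\dots,\Phi_l:S^2\to S^{n-1}$, $l\geq0$, such that
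\[
\lim_{j\to\infty}2E_{\epsilon_j}(u_j)=\sum_{i=0}^l\int|d\Phi_i|^2\qquad\text{and}\qquad\sum_{i=0}^l\ind(\Phi_i)\leq d .
\]
\end{thm}

A bound of the following type appears in \cite{KS1}. We give a short proof, in the spirit of the index estimates of Cheng and Tysk \cite{CT}.

\begin{lem}\label{rank2}
Given a closed surface $(\Sigma,g)$ and $A>0$, there is $r$ such that $r(\Phi)\leq r$ for every harmonic map $\Phi$ from $\Sigma$ to a sphere of any dimension with $\int|d\Phi|^2\leq A$.
\end{lem}

\begin{proof}
All constants below depend only on $(\Sigma,g)$ and $A$. The symmetric tensor $T=d\Phi^*d\Phi-\frac12|d\Phi|^2g$ is trace-free and divergence-free, with $\|T\|_{L^1}\leq A$. Trace-free, divergence-free symmetric tensors on $\Sigma$ form a finite-dimensional space. So there are fixed smooth tensors $T_1,\dots,T_p$ such that $T$ is a convex combination $\sum t_iT_i$.

Choose $K>0$ so that each $Kg-T_i$ is positive definite. By Nash's theorem, there are smooth isometric embeddings $\psi_i$ of these metrics into Euclidean space. Then
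\[
\Psi:=(\Phi,\sqrt{t_1}\,\psi_1,\dots,\sqrt{t_p}\,\psi_p)
\]
is an immersion with induced metric $\tilde g=\rho g$, where $\rho=\frac12|d\Phi|^2+K$. Its area is bounded. Its mean curvature is also bounded, since $|\Delta_g\Psi|\leq|d\Phi|^2+C\leq C\rho$.

The Michael-Simon inequality \cite{MS}, whose constant does not depend on the codimension, applied to $f^2$ now gives $\|f\|_{L^4(\tilde g)}\leq C\|f\|_{H^1(\tilde g)}$. If $f\in\ker(\Delta_g+|d\Phi|^2)$, then $|\Delta_{\tilde g}f|\leq2|f|$, and Moser iteration yields $\|f\|_\infty\leq C\|f\|_{L^2(\tilde g)}$. For an $L^2(\tilde g)$-orthonormal basis $\{f_i\}$ of the kernel, this says that $\sum_if_i(x)^2\leq C^2$ at each point $x$. Integrating over $\Sigma$ bounds the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} when $m=2$]
Write $\Lambda_j=\Lambda_j(M,[g])$ and $\Lambda_0=0$. We use two known facts:
\begin{itemize}
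\item $\Lambda_j(S^2)=8\pi j$ for all $j$, by \cite{KNPP1};
\item $\Lambda_{j+1}\geq\Lambda_j+8\pi$ for all $j\geq0$, by \cite{CES}.
\end{itemize}
Let $r$ be a constant for which Lemma \ref{rank2} holds on both $M$ and $S^2$, with $A=2\Lambda_k$. Suppose that $n>(k+1)\max\{r,50\}$. Then $2\E_{n,k}\leq A$ by Theorem \ref{thm1}.

Apply Theorem \ref{bubble} to the critical points of Proposition \ref{existence}, and put $k_i=N(|d\Phi_i|^2)$. By (\ref{normal}),
\[
\sum_{i=0}^lk_i\leq\frac{kn}{n-r}<k+1 .
\]
By (\ref{vk2}), $\int|d\Phi_0|^2\leq\Lambda_{k_0}$ and $\int|d\Phi_i|^2\leq8\pi k_i$ for $i\geq1$. (If $k_i=0$, testing with a constant function shows that $\Phi_i$ is constant.) Hence
\[
2\E_{n,k}\leq\Lambda_{k_0}+8\pi(k_1+\dots+k_l)\leq\Lambda_{k_0+\dots+k_l}\leq\Lambda_k .
\]
The opposite inequality is Proposition \ref{lower}.
\end{proof}

In dimensions $3\leq m\leq5$, the role of Lemma \ref{rank2} is played by an integral estimate of Schoen-Simon-Yau type \cite{SSY}.

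\begin{lem}\label{rank3}
Let $3\leq m\leq5$, and let $\Phi$ be a smooth harmonic map from $M$ to a sphere of any dimension with $N(\frac{9}{10}|d\Phi|^2)\leq k$. Then $r(\Phi)\leq C(M,g)(k+1)$.
\end{lem}

\begin{proof}
All constants below depend only on $(M,g)$. Put $w=|d\Phi|$ and $y=\sqrt{1+w^2}$. Since $|d\Phi^*d\Phi|^2\geq w^4/m$, the Bochner formula gives
\[
\tfrac12\Delta y^2\geq|\nabla d\Phi|^2-\tfrac{m-1}{m}w^4-Cw^2 .
\]
The Hessian $\nabla d\Phi$ is symmetric and trace-free, so $|\nabla d\Phi|^2\geq\frac{m}{m-1}|dy|^2$. It follows that
\[
y\Delta y\geq\tfrac{1}{m-1}|dy|^2-\tfrac{m-1}{m}w^2y^2-Cy^2 .
\]
For $h:=y^{(m-2)/2}$, this becomes
\begin{equation}\label{bochner}
\tfrac12\Delta h^2\geq\tfrac{2(m-2)}{m-1}\left(|dh|^2-\kappa w^2h^2\right)-Ch^2,\qquad\kappa:=\frac{(m-1)^2}{4m}\leq\frac45 .
\end{equation}

Let $\chi:M\to[0,1]$ be Lipschitz, and set $\zeta=\chi^{m/2}$. Suppose that
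\begin{equation}\label{stable}
\tfrac{9}{10}\int_Mw^2(h\zeta)^2\leq\int_M|d(h\zeta)|^2 .
\end{equation}
Multiplying (\ref{bochner}) by $\zeta^2$ and integrating by parts gives, for each $\tau>0$,
\[
\int_M|d(h\zeta)|^2\leq(\kappa+\tau)\int_Mw^2(h\zeta)^2+C_\tau\int_Mh^2(|d\zeta|^2+\zeta^2).
\]
Take $\tau=\frac1{20}$. Then (\ref{stable}) lets us absorb the first term on the right, and we obtain
\[
\int_M(y\chi)^m\leq C\int_M(y\chi)^{m-2}(|d\chi|^2+\chi^2).
\]
By H\"older's inequality,
\begin{equation}\label{Lm}
\int_M(y\chi)^m\leq C\int_M|d\chi|^m+\chi^m .
\end{equation}

Now apply the decomposition theorem of \cite{GNY} to the measure $\mu=y^mdv_g$. It provides $k+1$ metric annuli $A_i=\{r_i\leq d(x_i,\cdot)<R_i\}$ with $\mu(A_i)\geq c\,\mu(M)/(k+1)$, whose doubles $2A_i=\{r_i/2\leq d(x_i,\cdot)<2R_i\}$ are pairwise disjoint. Let $\chi_i$ be the piecewise linear radial cutoff equal to $1$ on $A_i$ and $0$ outside $2A_i$. Then $\int|d\chi_i|^m\leq C$.

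Since $N(\frac9{10}w^2)\leq k$, at least one of the $\chi_i$ satisfies (\ref{stable}). For that index, (\ref{Lm}) gives $\mu(A_i)\leq C$. Thus
\[
\int_M(1+|d\Phi|^2)^{m/2}\leq C(k+1).
\]
By the Cwikel-Lieb-Rozenblum inequality on $M$ (see \cite{LY2}), the number of nonpositive eigenvalues of $-\Delta-|d\Phi|^2$ is at most a constant multiple of this integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} when $3\leq m\leq5$]
Let $r$ be the bound in Lemma \ref{rank3}, and suppose that $n>(k+1)\max\{r,250\}$. The map $\Phi$ constructed in Section \ref{sec5} is smooth and has $\ind(\Phi)\leq kn$.

By Proposition \ref{key}, $N(\frac9{10}V_j)\leq k$. This bound passes to the limit by (\ref{strong}), so Lemma \ref{rank3} gives $r(\Phi)\leq r$. Then (\ref{normal}) yields $N(|d\Phi|^2)\leq kn/(n-r)<k+1$. By (\ref{vk2}),
\[
2\E_{n,k}=\int_M|d\Phi|^2\leq\V_k ,
\]
and Proposition \ref{lower} gives equality.
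\end{proof}

\section{Balanced Maps and Maximal Measures}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm3}]
For each $\epsilon\in(0,1)$, choose $F_\epsilon\in\Gamma_{n,k}$ with maximal energy at most $\E_{n,k}+\epsilon$. By the Borsuk-Ulam theorem, $F_\epsilon$ contains a map $v_\epsilon$ with $\beta_1(v_\epsilon)=\dots=\beta_k(v_\epsilon)=0$.

These maps are bounded in $H^1$, and $\int W(v_\epsilon)\to0$. Let $u$ be a weak subsequential limit. Then $|u|=1$ almost everywhere, and $\beta_i(u)=0$ for each $i$. By lower semicontinuity and Theorem \ref{thm2}, $\int|du|^2\leq2\E_{n,k}=\V_k$.
\end{proof}

Now let $m=2$. A nonzero Radon measure $\mu$ on $M$ is \emph{admissible} if the natural map $C^\infty(M)\to L^2(\mu)$ extends to a compact operator on $H^1(M)$. The quotient $\int|df|^2dv_g/\int f^2d\mu$ then has eigenvalues $0=\lambda_0(\mu)<\lambda_1(\mu)\leq\cdots$, with eigenfunctions $\phi_0,\phi_1,\ldots\in H^1(M)$; see \cite{Kok} and \cite{GKL}.

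For $k\leq2$ the next result is proved in \cite{KS1}, and we follow the argument given there. The non-strict inequalities are known for all $k$ \cite{GKL}; our concern is the case of equality.

\begin{cor}\label{measures}
Let $M$ be a closed surface, and let $k\geq1$.
\begin{enumerate}
\item Every admissible measure satisfies $\lambda_k(\mu)\mu(M)\leq\Lambda_k(M,[g])$. If equality holds, then $\lambda_k(\mu)\,\mu=|du|^2dv_g$ for a smooth harmonic map $u$ from $M$ to a sphere.
\item For every smooth domain $\Omega\subset M$ with nonempty boundary, the $k$-th Steklov eigenvalue satisfies $\sigma_k(\Omega)\,|\partial\Omega|<\Lambda_k(M,[g])$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm3} to the functionals $\beta_i(f)=\int f\phi_{i-1}\,d\mu$, $1\leq i\leq k$. By smooth approximation, the map $H^1\to L^2(\mu)$ respects products of bounded functions. So the resulting map $u$ has $|u|=1$ $\mu$-almost everywhere, and
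\[
\lambda_k(\mu)\mu(M)=\lambda_k(\mu)\int|u|^2d\mu\leq\int_M|du|^2\leq\Lambda_k(M,[g]).
\]
If equality holds, the components of $u$ minimize the quotient among functions orthogonal to $\phi_0,\dots,\phi_{k-1}$, or vanish. Thus
\[
\int_M\langle du,d\psi\rangle=\lambda_k(\mu)\int\langle u,\psi\rangle\,d\mu\qquad\text{for all }\psi\in H^1(M,\R^n).
\]
Taking $\psi=\phi u$ with $\phi$ smooth gives $\lambda_k(\mu)\mu=|du|^2dv_g$. Hence $u$ is weakly harmonic, and it is smooth by H\'elein's theorem \cite{He}. This proves (1).

For (2), let $\mu$ be the length measure of $\partial\Omega$, which is admissible. Restricting test functions to $\Omega$ shows that $\sigma_k(\Omega)\leq\lambda_k(\mu)$. Since $\mu$ is singular with respect to $dv_g$, the inequality in (1) is strict.
\end{proof}

\begin{thebibliography}{KNPP2}

\bibitem[CS]{CS} Y. Chen and M. Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989).

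\bibitem[CT]{CT} S.-Y. Cheng and J. Tysk, \emph{Schr\"odinger operators and index bounds for minimal submanifolds}, Rocky Mountain J. Math. 24 (1994).

\bibitem[CES]{CES} B. Colbois and A. El Soufi, \emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'}, Ann. Global Anal. Geom. 24 (2003).

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[GG]{GG} P. Gaspar and M. A. M. Guaraco, \emph{The Allen-Cahn equation on closed manifolds}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem[GKL]{GKL} A. Girouard, M. Karpukhin and J. Lagac\'e, \emph{Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems}, Geom. Funct. Anal. 31 (2021).

\bibitem[GNY]{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX (2004).

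\bibitem[He]{He} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem[H]{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem[K]{K} M. Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. 223 (2021).

\bibitem[KNPP1]{KNPP1} M. Karpukhin, N. Nadirashvili, A. Penskoi and I. Polterovich, \emph{An isoperimetric inequality for Laplace eigenvalues on the sphere}, J. Differential Geom. 118 (2021).

\bibitem[KNPP2]{KNPP2} M. Karpukhin, N. Nadirashvili, A. Penskoi and I. Polterovich, \emph{Conformally maximal metrics for Laplace eigenvalues on surfaces}, arXiv:2003.02871.

\bibitem[KNPS]{KNPS} M. Karpukhin, M. Nahon, I. Polterovich and D. Stern, \emph{Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces}, arXiv:2106.15043.

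\bibitem[KPS]{KPS} M. Karpukhin, R. Petrides and D. Stern, \emph{Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces}, arXiv:2505.05293.

\bibitem[KS1]{KS1} M. Karpukhin and D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, J. Eur. Math. Soc. 26 (2024).

\bibitem[KS2]{KS2} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. 236 (2024).

\bibitem[Kok]{Kok} G. Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. 258 (2014).

\bibitem[Kor]{Kor} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993).

\bibitem[LS]{LS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988).

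\bibitem[LY1]{LY1} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982).

\bibitem[LY2]{LY2} P. Li and S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. 88 (1983).

\bibitem[LW1]{LW1} F.-H. Lin and C. Wang, \emph{Harmonic and quasi-harmonic spheres}, Comm. Anal. Geom. 7 (1999).

\bibitem[LW2]{LW2} F.-H. Lin and C. Wang, \emph{Harmonic and quasi-harmonic spheres, Part II}, Comm. Anal. Geom. 10 (2002).

\bibitem[LW3]{LW3} F.-H. Lin and C. Wang, \emph{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) 22 (2006).

\bibitem[MMMO]{MMMO} S. Mei, T. Misiakiewicz, A. Montanari and R. I. Oliveira, \emph{Solving SDPs for synchronization and MaxCut problems via the Grothendieck inequality}, Conference on Learning Theory, 2017.

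\bibitem[MS]{MS} J. H. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).

\bibitem[N]{N} N. Nadirashvili, \emph{Isoperimetric inequality for the second eigenvalue of a sphere}, J. Differential Geom. 61 (2002).

\bibitem[P]{P} R. Petrides, \emph{On the existence of metrics which maximize Laplace eigenvalues on surfaces}, Int. Math. Res. Not. (2018).

\bibitem[SSY]{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975).

\bibitem[SU]{SU} R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. 78 (1984).

\bibitem[St]{St} D. Stern, \emph{A natural min-max construction for Ginzburg-Landau functionals}, arXiv preprint, 2016.

\bibitem[V]{V} D. Vinokurov, \emph{Maximizing higher eigenvalues in dimensions three and higher}, arXiv preprint, 2025.

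\end{thebibliography}

\end{document}
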